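\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Effective vanishing via logarithmic top forms]
{Effective vanishing for semi-log canonical pairs via logarithmic top forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's effective vanishing theorem for
semi-log canonical pairs. A linear projection from rational top forms onto
logarithmic ones turns a solution of a cocycle equation over an affine open set
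into a global solution. No injectivity theorem or Kodaira-type vanishing theorem
is quoted, and Hodge theory enters only through the cohomology of smooth
varieties. We also recover Fujino's semipositivity theorem over curves,
without fiber powers or inversion of adjunction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The purpose of this paper is to give a simpler proof of the following
theorem of Fujino.

\begin{thm}[Effective vanishing theorem, {\cite[Theorem 1.1]{F1}}]\label{thm-main}
Let $f:X\to Y$ be a surjective morphism of projective varieties with
$\dim Y=n$, and suppose that $(X,\Delta)$ is semi-log canonical.
On $Y$, fix an ample $\mathbb R$-divisor $H$ and an ample Cartier divisor $L$
with $|L|$ free, and set $t=\sup\{s \mid H-sL \text{ is ample}\}$.
Suppose that $D$ is a Cartier divisor on $X$, that $\mathcal O_X(D)$ is
$f$-generated, and that
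$$D\sim_{\mathbb R}k(K_X+\Delta+f^*H)$$
for an integer $k\geq 1$. Then the sheaf
$f_*\mathcal O_X(D)\otimes\mathcal O_Y(lL)$ has no higher cohomology when
$l\geq (k-1)(n+1-t)-t+1$, and it is globally generated when
$l\geq (k-1)(n+1-t)-t+1+n$.
\end{thm}

A short argument of Popa and Schnell \cite{PS} reduces this to a Koll\'ar-type
vanishing theorem for semi-log canonical pairs, Theorem \ref{thm-van} below,
and the difficulty lies there. The proof in \cite{F1} passes to Koll\'ar's
double cover, uses the partial resolution of Bierstone and Vera Pacheco
\cite{BVP} to reach a reducible simple normal crossing pair, and then quotes
the vanishing theorem for such pairs \cite[Theorem 1.1]{F2}. That theorem is in
turn derived, through injectivity and torsion-freeness theorems, from the mixed
Hodge structure on the compactly supported cohomology of reducible varieties.
The approach through quasi-log structures \cite{F3} rests on the same
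foundation.

We replace this whole chain by one observation. There is a canonical
$\mathbb C$-linear projection $\rho$ from the rational top forms on a variety
onto the logarithmic ones. On $\mathbb P^1$, it keeps the terms
$c\,dz/(z-a)$ of a partial fraction expansion and discards the others.
It commutes with residues, so it respects the gluing condition along the double
locus of $X$. Now the cohomology in Theorem \ref{thm-van} is computed by a
Koszul complex whose cochains are logarithmic top forms on a cyclic cover, and
whose differential $\delta$ is an alternating sum. Over an affine open subset
of $Y$, a cocycle $c$ of positive degree is a coboundary $\delta b$. Then
$$c=\rho(c)=\delta(\rho(b)),$$
and $\rho(b)$ is defined over all of $Y$.

The proof of Theorem \ref{thm-main} uses Hironaka's resolution, Bertini's
theorem, Serre vanishing, Castelnuovo--Mumford regularity, and the two classical
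facts about smooth varieties stated in \ref{say-hodge}. It involves no higher
direct images and no induction on dimension or on strata.

We then deduce semipositivity by a single application of Theorem \ref{thm-van}
over a projective bundle.

\begin{thm}[Semipositivity theorem]\label{thm-nef}
Let $f:X\to Y$ be a flat morphism from a projective variety onto a smooth
projective curve. Suppose that $(X,\Delta)$ is semi-log canonical and that
$k(K_X+\Delta)$ is Cartier for an integer $k\geq 1$. If $k\geq 2$, suppose also
that $\mathcal O_X(k(K_X+\Delta))$ is $f$-generated. Then
$f_*\mathcal O_X(k(K_{X/Y}+\Delta))$ is locally free and nef.
\end{thm}

This result is also due to Fujino (see \cite[Theorems 1.10 and 1.11]{F4}).
As stated, it contains both \cite[Theorem 1.2]{F1}, which is the input for the
projectivity of moduli spaces of stable varieties, and the basic semipositivity
theorem \cite[Theorem 1.4]{F1}.

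\begin{say}[Comments on earlier work]
The use of cyclic covers and logarithmic forms in vanishing theorems follows
Esnault and Viehweg \cite{EV}. The closest argument we know is that of Ambro
\cite[Theorem 3.1]{A}. He treats a log smooth pair whose interior lies in an
affine open set, by restricting the logarithmic de Rham complex to that set.
The projection $\rho$ comes from Deligne's splitting of a mixed Hodge structure
\cite[Section 1.2]{De}. That logarithmic top forms can compute coherent
cohomology is the theme of \cite{KRT} and \cite{GR}, and their relation to
residues and the Hodge filtration is used for other purposes in \cite{BD}.
What we add is the use of $\rho$ as a retraction of a Koszul complex.

The passage from Theorem \ref{thm-van} to Theorem \ref{thm-main} is the
argument of \cite[Theorem 1.7]{PS}, as in \cite{F1}. In Section \ref{sec4}, the
projective bundle is borrowed from the proof of Griffiths' vanishing theorem,
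and absorbing most of a pluricanonical divisor into the boundary is an idea of
Viehweg.
\end{say}

The ground field is $\mathbb C$. Varieties are reduced and quasi-projective,
and may be reducible or disconnected. General references for singularities of
pairs are \cite{KM} and \cite[Chapter 5]{K}.

\section{Preliminaries}\label{sec2}

We first fix notation and recall two routine facts about boundaries. Then we
construct the projection.

A \emph{divisor over} a variety $V$ is a prime divisor on a smooth projective
variety birational to an irreducible component of $V$. We identify it with its
valuation.

\begin{defn}[Semi-log canonical pairs]
A variety is \emph{demi-normal} if it is equidimensional, $S_2$, and normal
crossing in codimension one. Let $X$ be projective and demi-normal. Let $\Delta$
be an effective $\mathbb R$-divisor with no component in the singular locus,
such that $K_X+\Delta$ is $\mathbb R$-Cartier. On the normalization
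$\nu:X^\nu\to X$ we have $\nu^*(K_X+\Delta)=K_{X^\nu}+\Theta$, where $\Theta$ is
the conductor plus the transform of $\Delta$. For a resolution $g:Z\to X^\nu$,
write $g^*(K_{X^\nu}+\Theta)=K_Z+\Theta_Z$ with $g_*\Theta_Z=\Theta$.
The \emph{log discrepancy} of a prime divisor $E\subset Z$ is
$$a_\Delta(E)=1-\operatorname{coeff}_E\Theta_Z.$$
We call $(X,\Delta)$ \emph{semi-log canonical}, or \emph{slc}, if
$a_\Delta(E)\geq 0$ for every divisor $E$ over $X$. It is enough to test the
divisors on one log resolution of $(X^\nu,\Theta)$.
\end{defn}

\begin{say}[Bertini]\label{say-bertini}
If $(X,\Delta)$ is slc, $G$ is a general member of a free linear system, and
$0\leq c\leq 1$, then $(X,\Delta+cG)$ is slc. Indeed, $G$ contains no component
of $X$ or of its singular locus, and the pull-back of $G$ to a fixed log
resolution is smooth and transverse to the strata of $\Supp\Theta_Z$.
\end{say}

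The next lemma is the usual passage to rational coefficients
(compare \cite[Section 2]{F2}).

\begin{lem}\label{lem-rational}
Let $(X,\Delta)$ be a projective slc pair, and let
$D\sim_{\mathbb R}K_X+\Delta$ be Cartier. Then there is a $\mathbb Q$-divisor
$\Delta'$ with the same support as $\Delta$ such that $(X,\Delta')$ is slc and
$D\sim_{\mathbb Q}K_X+\Delta'$.
\end{lem}

\begin{proof}
Let $\Cl(X)$ be the group of classes of reflexive sheaves on $X$ that are
invertible in codimension one, and let $B_j$ be the components of $\Delta$.
The equation $D=K_X+\sum x_jB_j$ in $\Cl(X)\otimes\mathbb R$ cuts out an affine
space of vectors $(x_j)$ that is defined over $\mathbb Q$. At its rational
points $K_X+\sum x_jB_j\sim_{\mathbb Q}D$. Hence on this space the log
discrepancies along a fixed log resolution are affine functions defined over
$\mathbb Q$. We require them to be nonnegative and all $x_j$ to be positive.
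This finite system of rational linear conditions has the real solution
$\Delta$, so it has a rational solution.
\end{proof}

\begin{defn}[Logarithmic forms]
A rational $d$-form $\eta$ on a variety $V$ of pure dimension $d$ is
\emph{logarithmic} if $\ord_E\eta\geq -1$ for every divisor $E$ over $V$.
Here $\ord_E\eta=+\infty$ if $\eta$ is zero on the relevant component.
\end{defn}

\begin{say}[Hodge theory of smooth varieties]\label{say-hodge}
Let $U$ be smooth of pure dimension $d$. Write $U=Z\setminus B$ with $Z$ smooth
and projective and $B$ a simple normal crossing divisor. Since $(Z,B)$ is log
canonical, $H^0(Z,\omega_Z(B))$ is the space of logarithmic $d$-forms that are
regular on $U$. Every regular $d$-form $\eta$ on $U$ is closed, and so has a
class $[\eta]\in H^d(U,\mathbb C)$. We use the following two facts.
\begin{itemize}
\item[(a)] $H^d(U)$ carries a mixed Hodge structure $(W,F)$, functorial in $U$,
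and $\eta\mapsto[\eta]$ maps $H^0(Z,\omega_Z(B))$ isomorphically onto
$F^dH^d(U,\mathbb C)$. See \cite[3.2.5 and 3.2.13]{De}.
\item[(b)] Suppose that $U=U'\setminus S$, where $S$ is a smooth divisor on a
smooth variety $U'$. The residue map $H^d(U)\to H^{d-1}(S)(-1)$ is a morphism of
mixed Hodge structures. It sends $[\eta]$ to $[\Res_S\eta]$ for every
$\eta\in H^0(U',\omega_{U'}(S))$. If $\eta$ is logarithmic, so is $\Res_S\eta$.
\end{itemize}
For (b), choose $Z$ to contain $U'$. The topological residue map is then
induced, up to the factor $2\pi i$, by the Poincar\'e residue
$$\Omega_Z^\bullet(\log B)\to
\Omega_{\overline S}^{\bullet-1}\bigl(\log (B-\overline S)|_{\overline S}\bigr).$$
This lowers by one both the degree of a form and its number of logarithmic
factors, which define $F$ and $W$. See \cite[6.1.1]{V} and
\cite[Section 1.4]{BD}.
\end{say}

\begin{lem}[Logarithmic projection]\label{lem-rho}
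Let $V$ be a demi-normal variety of dimension $d$. There is a
$\mathbb C$-linear projection $\rho$ from the space of rational $d$-forms on $V$
onto the subspace of logarithmic forms such that
\begin{itemize}
\item[(i)] $\rho$ commutes with automorphisms of $V$;
\item[(ii)] if $\eta$ is a section of $\omega_V$ at a codimension one point
$v\in V$, then so is $\rho(\eta)$.
\end{itemize}
\end{lem}

\begin{proof}
For $U$ smooth of pure dimension $d$, put
$$N(U)=\sum_j\bigl(W_j\cap\overline{F^{j-d+1}}\bigr)\subset H^d(U,\mathbb C).$$
The summands of index less than $j$ lie in $W_{j-1}$, and those of index greater
than $j$ lie in $\overline{F^{j-d+1}}$. So $N(U)$ induces on $\Gr^W_j$ the
subspace $\overline{F^{j-d+1}}\Gr^W_j$. This is a complement of $F^d\Gr^W_j$,
because $\Gr^W_j$ is pure of weight $j$. Therefore
$$H^d(U,\mathbb C)=F^d\oplus N(U).$$

Given a rational $d$-form $\eta$, choose a smooth dense open set $U$ on which it
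is regular. By \ref{say-hodge}(a), there is a unique logarithmic form
$\rho(\eta)$, regular on $U$, with
$$[\eta-\rho(\eta)]\in N(U).$$
Restriction to a smaller open set preserves $N$, so $\rho(\eta)$ does not
depend on $U$. Thus $\rho$ is a linear projection onto the logarithmic forms.
It is defined for every equidimensional variety and commutes with birational
maps, which gives (i). If $v$ is a smooth point, we get (ii) by choosing $U$ to
contain $v$.

Suppose that $v$ is a node. Let $S\subset V^\nu$ be the divisor lying over $v$,
and let $\tau$ be the birational involution of $S$ that exchanges the two
branches. In the local model $xy=0$, a generator of $\omega_V$ restricts to
$\frac{dx}{x}\wedge dz$ and $-\frac{dy}{y}\wedge dz$ on the branches, where
$dz=dz_1\wedge\dots\wedge dz_{d-1}$. Hence $\eta$ is a section of $\omega_V$ at
$v$ exactly when it has at most a simple pole along $S$ and
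\begin{equation}\label{eq-glue}
\tau^*\Res_S\eta=-\Res_S\eta.
\end{equation}
Let $\eta$ be such a form. Choose a smooth dense open set $U'\subset V^\nu$
containing the generic points of $S$, such that $S'=S\cap U'$ is smooth and
$\eta$ is regular on $U=U'\setminus S'$. By \ref{say-hodge}(b), the residue map
sends $W_j\cap\overline{F^{j-d+1}}$ into $W_{j-2}\cap\overline{F^{j-d}}$, and
hence $N(U)$ into $N(S')$. It also preserves logarithmic forms. Therefore
$$\Res_S\rho(\eta)=\rho(\Res_S\eta).$$
On $S$, the map $\rho$ commutes with $\tau^*$, so $\rho(\eta)$ again satisfies
\eqref{eq-glue}. Being logarithmic, it has at most a simple pole along $S$.
This proves (ii).
\end{proof}

A cyclic cover transfers $\rho$ to sections of line bundles on slc pairs.

\begin{lem}\label{lem-retract}
Let $(X,\Delta)$ be a projective slc pair with $\Delta$ a $\mathbb Q$-divisor,
and let $D\sim_{\mathbb Q}K_X+\Delta$ be Cartier. Let $R$ be the space of
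rational sections of $\mathcal O_X(D)$. There is a $\mathbb C$-linear map
$\rho:R\to R$ such that, for every effective Cartier divisor $G$ with
$(X,\Delta+G)$ slc,
\begin{itemize}
\item[(i)] $\rho$ is the identity on $H^0(X,\mathcal O_X(D+G))$;
\item[(ii)] $\rho$ maps $H^0(X\setminus\Supp\Delta,\mathcal O_X(D+G))$ into
$H^0(X,\mathcal O_X(D+G))$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $r\geq 2$ with $r\Delta$ integral and an isomorphism
$\mathcal O_X(rD)\simeq\mathcal O_X(r(K_X+\Delta))$. Through it, $s^r$ is a
rational $r$-canonical form for each $s\in R$. Let $X_0$ be the open subset of
$X\setminus\Supp\Delta$ where $\omega_X$ is invertible. On $X_0$, the
isomorphism trivializes the $r$-th power of
$\mathcal N=\mathcal O_X(D)\otimes\omega_X^{-1}$. This gives an \'etale
$\mu_r$-cover
$$\pi:V=\operatorname{Spec}_{X_0}\bigoplus_{j=0}^{r-1}\mathcal N^j\to X_0,
\qquad
\pi_*\omega_V=\bigoplus_{j=0}^{r-1}\omega_{X_0}\otimes\mathcal N^j.$$
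The variety $V$ is demi-normal, and the eigensheaf with $j=1$ is
$\mathcal O_{X_0}(D)$. We thus obtain an isomorphism $s\mapsto\eta_s$ from $R$
onto a $\mu_r$-eigenspace of rational top forms on $V$, with
$\eta_s^r=\pi^*(s^r)$. By Lemma \ref{lem-rho}(i), we may define $\rho$ on $R$ by
$\eta_{\rho(s)}=\rho(\eta_s)$. This does not involve $G$.

Each divisor $E'$ over $V$ lies above a divisor $E$ over $X$, with some
ramification index $e$, and every $E$ occurs. Write $\ord_Es$ for the order of
$s$ as a section of the pull-back of $\mathcal O_X(D)$. By the definition of
log discrepancy, the $r$-canonical form $s^r$ has order
$r(\ord_Es+a_\Delta(E)-1)$ along $E$. The Hurwitz formula gives
$$\ord_{E'}\eta_s+1=e\,(\ord_Es+a_\Delta(E)).$$
Since $a_\Delta(E)=\ord_EG+a_{\Delta+G}(E)$, the form $\eta_s$ is logarithmic if
and only if
\begin{equation}\label{eq-log}
(\ord_Es+\ord_EG)+a_{\Delta+G}(E)\geq 0
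\quad\text{for every $E$ over $X$.}
\end{equation}

If $s\in H^0(X,\mathcal O_X(D+G))$, both terms in \eqref{eq-log} are
nonnegative. So $\rho(s)=s$, which is (i).

For (ii), let $s$ be a section of $\mathcal O_X(D+G)$ outside $\Supp\Delta$.
As $X$ is $S_2$, it suffices to check that $\rho(s)$ is a section of
$\mathcal O_X(D+G)$ at each codimension one point $x$. If
$x\notin\Supp(\Delta+G)$, then $x\in X_0$, and we apply Lemma \ref{lem-rho}(ii)
at the points above $x$. Otherwise $x$ is the generic point of a component $E$
of $\Delta+G$. Then $X$ is smooth at $x$ and $a_{\Delta+G}(E)<1$. Since
$\rho(s)$ satisfies \eqref{eq-log}, we get $\ord_E\rho(s)+\ord_EG>-1$.
Finite orders are integers, so this order is nonnegative.
\end{proof}

\section{Vanishing theorems}\label{sec3}

We can now prove the Koll\'ar-type theorem \cite[Theorem 3.1]{F1} directly.

\begin{thm}[Vanishing theorem]\label{thm-van}
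Let $f:X\to Y$ be a surjective morphism of projective varieties, with
$(X,\Delta)$ slc. If $D$ is Cartier and $D\sim_{\mathbb R}K_X+\Delta+f^*H$ for an
ample $\mathbb R$-divisor $H$, then $f_*\mathcal O_X(D)$ has no higher
cohomology.
\end{thm}

\begin{proof}
We may assume that $n=\dim Y\geq 1$. Write $H\sim_{\mathbb R}\sum h_jH_j$, where
$0<h_j\leq 1$ and the $H_j$ are general members of very ample linear systems.
The open set $Y_0=Y\setminus H_1$ is affine. Replace $\Delta$ by
$\Delta+\sum h_jf^*H_j$, using \ref{say-bertini}, and then apply Lemma
\ref{lem-rational}. We now have an slc pair with rational coefficients such that
$$D\sim_{\mathbb Q}K_X+\Delta
\quad\text{and}\quad
X\setminus\Supp\Delta\subset f^{-1}(Y_0).$$
Let $\rho:R\to R$ be the map of Lemma \ref{lem-retract}.

Put $\mathcal F=f_*\mathcal O_X(D)$. By Serre vanishing, there is a very ample
divisor $A$ with $H^i(Y,\mathcal F(jA))=0$ for all $i,j>0$. Take general members
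$A_0,\dots,A_n\in|A|$, and put $A_I=\sum_{j\in I}A_j$ for
$I\subset\{0,\dots,n\}$. Each pair $(X,\Delta+f^*A_I)$ is slc by
\ref{say-bertini}. The $A_j$ have no common point, so their Koszul complex is
locally split exact. Tensoring it with $\mathcal F$ gives an exact sequence
$$0\to\mathcal F\to\mathcal C^0\xrightarrow{\delta}\mathcal C^1
\xrightarrow{\delta}\cdots\xrightarrow{\delta}\mathcal C^n\to 0,$$
where
$$\mathcal C^p=\bigoplus_{|I|=p+1}\mathcal F(A_I)
=\bigoplus_{|I|=p+1}f_*\mathcal O_X(D+f^*A_I).$$
The $\mathcal C^p$ have no higher cohomology, so
$\Gamma(Y,\mathcal C^\bullet)$ computes the cohomology of $\mathcal F$.

A section of $\mathcal C^p$ over $Y$ or $Y_0$ is a tuple $(b_I)$ of elements of
$R$, and $(\delta b)_J=\sum_{j\in J}\pm\, b_{J\setminus\{j\}}$. Hence $\rho$,
applied to each entry, commutes with $\delta$.

Let $c\in\Gamma(Y,\mathcal C^i)$ be a cocycle with $i>0$. Because $Y_0$ is
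affine, $c=\delta b$ for some $b\in\Gamma(Y_0,\mathcal C^{i-1})$. Lemma
\ref{lem-retract}, with $G=f^*A_I$, shows that $\rho(c)=c$ and
$\rho(b)\in\Gamma(Y,\mathcal C^{i-1})$. Thus $c=\delta(\rho(b))$ is a coboundary
over $Y$.
\end{proof}

The effective statement follows by the method of Popa and Schnell.

\begin{proof}[Proof of Theorem \ref{thm-main}]
We may assume that $n\geq 1$, so that $t$ is finite. Write
$\mathcal F(l)=f_*\mathcal O_X(D)\otimes\mathcal O_Y(lL)$.

Let $m$ be any integer for which $\mathcal F(m)$ is globally generated. Since
$\mathcal O_X(D)$ is $f$-generated, $|D+mf^*L|$ is free. For a general member
$B$, the pair $(X,\Delta+\frac{k-1}{k}B)$ is slc by \ref{say-bertini}, and
$$D+lf^*L\sim_{\mathbb R}K_X+\Delta+\tfrac{k-1}{k}B
+f^*\bigl(H-(\tfrac{k-1}{k}m-l)L\bigr).$$
Theorem \ref{thm-van} therefore gives
\begin{equation}\label{eq-boot}
H^i(Y,\mathcal F(l))=0\quad\text{for $i>0$ and $l>\tfrac{k-1}{k}m-t$.}
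\end{equation}
If $m>k(n+1-t)$, this range contains every $l\geq m-1-n$. Then
$H^i(Y,\mathcal F(m-1-i))=0$ for all $i>0$, and $\mathcal F(m-1)$ is globally
generated by Castelnuovo--Mumford regularity \cite[Theorem 1.8.5]{L}.

Descending from $m\gg 0$, we find that $\mathcal F(m)$ is globally generated for
all $m\geq\lfloor k(n+1-t)\rfloor$. This proves the second assertion, because
$$k(n+1-t)=(k-1)(n+1-t)-t+1+n.$$
Taking $m=\lfloor k(n+1-t)\rfloor$ in \eqref{eq-boot} gives vanishing for all
$l>(k-1)(n+1-t)-t$, which includes the first assertion.
\end{proof}

\begin{rem}
The theorem for simple normal crossing pairs in \cite{F2} also covers the
sheaves $R^qf_*$ with $q>0$. Our argument does not address them, and Theorem
\ref{thm-main} does not need them.
\end{rem}

\section{Proof of the semipositivity theorem}\label{sec4}

Let $\mathcal V$ be a nonzero vector bundle on a smooth projective curve, and
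let $\mu_{\min}(\mathcal V)$ be the least slope of a nonzero quotient bundle.
On the bundle $\mathbb P(\mathcal V)$ of rank one quotients, let $\xi$ be the
tautological class and $\Phi$ the class of a fiber. We use Hartshorne's theorem
\cite[Theorem 6.4.15]{L} in the following form: $\mathcal V$ is nef if
$\mu_{\min}(\mathcal V)\geq 0$, and $\xi-c\Phi$ is ample for every rational
$c<\mu_{\min}(\mathcal V)$.

\begin{proof}[Proof of Theorem \ref{thm-nef}]
Put $M=k(K_{X/Y}+\Delta)$ and $\mathcal E=f_*\mathcal O_X(M)$. By flatness,
$\mathcal E$ is torsion-free, hence locally free. Suppose that it is not nef.
Then $\mathcal E\neq 0$ and $\mu=\mu_{\min}(\mathcal E)<0$. Let $\mathcal Q$ be
a quotient bundle of slope $\mu$, and let $r$ be its rank. It is semistable, so
$\mu_{\min}(\mathcal Q^\vee)=-\mu$. Since $\mu<0$, we can choose a rational
number $c<\mu$ with
$$c':=\tfrac{k-1}{k}c>\mu.$$

Fix a point $y\in Y$. If $k\geq 2$, the surjection
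$f^*\mathcal E\to\mathcal O_X(M)$ defines a morphism $X\to\mathbb P(\mathcal E)$
under which $M-cf^*y$ is the pull-back of an ample $\mathbb Q$-divisor. By
\ref{say-bertini}, there is an effective
$\Gamma\sim_{\mathbb Q}\frac{k-1}{k}(M-cf^*y)$ with $(X,\Delta+\Gamma)$ slc.
If $k=1$, take $\Gamma=0$. In both cases
$$M+f^*K_Y\sim_{\mathbb Q}K_X+\Delta+\Gamma+c'f^*y.$$

Consider $p:P=\mathbb P(\mathcal Q^\vee)\to Y$, with its classes $\xi$ and
$\Phi=p^*y$. Let $X'=X\times_YP$, with projections $q:X'\to X$ and $f':X'\to P$.
As $q$ is a projective bundle, $(X',q^*(\Delta+\Gamma))$ is slc. The Cartier
divisor $D=q^*(M+f^*K_Y)+f'^*\xi$ satisfies
$$D\sim_{\mathbb Q}K_{X'}+q^*(\Delta+\Gamma)+f'^*H,
\qquad H=\xi-K_{P/Y}+c'\Phi.$$
Since $-K_{P/Y}\equiv r(\xi+\mu\Phi)$, we have
$$H\equiv(r+1)(\xi+\mu\Phi)+(c'-\mu)\Phi.$$
This class is ample by Hartshorne's theorem, because $c'>\mu$.

By flat base change,
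$f'_*\mathcal O_{X'}(D)\simeq
p^*(\mathcal E\otimes\omega_Y)\otimes\mathcal O_P(1)$.
Theorem \ref{thm-van} and Serre duality now give
$$0=H^1(P,f'_*\mathcal O_{X'}(D))
\simeq H^1(Y,\mathcal E\otimes\mathcal Q^\vee\otimes\omega_Y)
\simeq\operatorname{Hom}(\mathcal E,\mathcal Q)^\vee.$$
This is impossible, since $\mathcal Q$ is a nonzero quotient of $\mathcal E$.
\end{proof}

\begin{thebibliography}{KRT}

\bibitem[A]{A}
F.~Ambro, \emph{An injectivity theorem}, Compos. Math. \textbf{150} (2014).
Numbering as in arXiv:1209.6134.

\bibitem[BVP]{BVP}
E.~Bierstone and F.~Vera Pacheco, \emph{Resolution of singularities of pairs
preserving semi-simple normal crossings}, RACSAM \textbf{107} (2013), 159--188.

\bibitem[BD]{BD}
F.~Brown and C.~Dupont, \emph{Positive geometries and canonical forms via mixed
Hodge theory}, arXiv:2501.03202.

\bibitem[De]{De}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES \textbf{40}
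(1971), 5--57.

\bibitem[EV]{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar
\textbf{20}, Birkh\"auser, 1992.

\bibitem[F1]{F1}
O.~Fujino, \emph{Vanishing and semipositivity theorems for semi-log canonical
pairs}, arXiv:1509.00531.

\bibitem[F2]{F2}
O.~Fujino, \emph{Vanishing theorems}, arXiv:1202.4200.

\bibitem[F3]{F3}
O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs}, Algebr.
Geom. \textbf{1} (2014), 194--228.

\bibitem[F4]{F4}
O.~Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. (2)
\textbf{187} (2018), 639--665.

\bibitem[GR]{GR}
S.~Gorchinskiy and A.~Rosly, \emph{A polar complex for locally free sheaves},
arXiv:1101.5114.

\bibitem[KRT]{KRT}
B.~Khesin, A.~Rosly, and R.~P.~Thomas, \emph{A polar de Rham theorem},
arXiv:math/0305081.

\bibitem[K]{K}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge
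University Press, 2013.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge University Press, 1998.

\bibitem[L]{L}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[PS]{PS}
M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles},
Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[V]{V}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry II}, Cambridge
University Press, 2003.

\end{thebibliography}

\end{document}
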